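\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{{\rm Re}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[The half-plane of meromorphy of local zeta functions]
{The exact half-plane of meromorphy of local zeta functions
in the smooth two-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local zeta function of a smooth function $f$ may have singularities
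other than poles. In two variables, lower bounds are known for the largest
number $m_0(f)$ such that it continues meromorphically to
$\re(s)>-m_0(f)$, but finite values of $m_0(f)$ have been computed only
for special families. We determine $m_0(f)$ for every smooth function of
two variables. If $f$ is nonflat, then $m_0(f)=1/\nu_0(f)$, where
$\nu_0(f)$ is the largest multiplicity of a real branch of the Taylor
series of $f$ that is not realized by a smooth curve of zeros of the same
multiplicity. This answers two questions of Kamimoto and Nose. We also
show that every Taylor series with a multiple real branch belongs to a
function for which the line $\re(s)=-m_0(f)$ is a natural boundary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the integral
\begin{equation}\label{eq:Z}
Z_f(\varphi)(s)=\int_{\R^2}|f(x,y)|^s\varphi(x,y)\,dxdy,
\end{equation}
in which $f$ is a real-valued smooth ($C^\infty$) function on a small open
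neighborhood $U$ of the origin and $\varphi\in C_0^\infty(U)$ is
real-valued. It defines a holomorphic function on $\re(s)>0$, the
{\it local zeta function}. Our aim is to find the largest half-plane to
which it continues meromorphically for all $\varphi$.

For real analytic $f$ the continuation exists on all of $\C$, by the work
of Bernstein and Gel'fand \cite{BeG69} and Atiyah \cite{Ati70}. For smooth
$f$, flat terms can produce singularities that are not poles
(\cite{Gre06}, \cite{KaN19}). This led Kamimoto and Nose \cite{KaN20} to
study the model
\begin{equation}\label{eq:model}
f(x,y)=u(x,y)x^ay^b+(\mbox{a flat function}),
\qquad u(0,0)\neq0,\quad a\leq b.
\end{equation}
Their main theorem gives a meromorphic continuation to $\re(s)>-1/a$ when
the flat term is divisible by $y^b$. Kamimoto \cite{Kam24} then obtained a
half-plane of meromorphy for every nonflat $f$, in terms of its Taylor
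series, and Nose \cite{Nos22} gave examples for which the half-plane of
\cite{KaN20} cannot be enlarged. The largest half-plane is not determined
by the Taylor series, however, and it has remained unknown even for
\eqref{eq:model}.

We determine it for every smooth $f$. The mechanism is the following. Near
a real branch of multiplicity $a$ of the Taylor series, $f$ has $a$ complex
roots on each transversal line. Either these roots coincide all along the
branch, and then the branch produces only poles, or they spread over a
distance $\rho(y)\not\equiv0$ that vanishes to infinite order at the
origin. In the second case the branch contributes a weighted integral of
$\rho(y)^{as+1}$. We isolate this contribution by an exact formula and
show, by a positivity argument, that it obstructs the continuation at
$s=-1/a$. Nothing is assumed about the sign, the zeros or the rate of decay
of the flat terms.

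Section~2 reviews earlier work and Section~3 states the results. Section~4
contains the analytic lemmas and Section~5 a normal form for $f$. The
theorems are proved in Sections~6 and~7. The facts that we need about
formal plane curves are collected in the Appendix.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $\N=\{1,2,\ldots\}$, $\Z_+=\N\cup\{0\}$, $\sigma=\re(s)$ and
$1/0=\infty$. The letter $C$ denotes various positive constants.
\item $\hat f$ is the Taylor series of $f$ at the origin. A smooth map is
{\it flat} at a point if its Taylor series there is zero.
\item We use without comment that an integral is holomorphic in $s$ if the
integrand is holomorphic in $s$ and its $L^1$ norm is locally bounded.
\end{itemize}

\section{Known results and description of the problems}

We assume throughout that $f(0,0)=0$, since otherwise $Z_f(\varphi)$ is
entire for small $U$. The following condition on $\varphi$ will be used:
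\begin{equation}\label{eq:pos}
\varphi\geq0\quad\mbox{and}\quad\varphi(0,0)>0.
\end{equation}

\subsection{Holomorphic continuation}

Let $c_0(f)$ be the supremum of the exponents $\mu$ for which $|f|^{-\mu}$
is integrable near the origin. For nonflat $f$, Greenblatt \cite{Gre06}
proved that $1/c_0(f)$ is the Newton distance of $f$ in adapted
coordinates, which extends a theorem of Varchenko \cite{Var76}. For small
$U$ the function $Z_f(\varphi)$ is holomorphic on $\sigma>-c_0(f)$, and
under \eqref{eq:pos} it is singular at $-c_0(f)$
(\cite[Theorem~5.1]{KaN19}). So the half-plane of holomorphy is known, and
it depends only on $\hat f$.

\subsection{Meromorphic continuation}

Following \cite{KaN20}, let $m_0(f,\varphi)$ be the supremum of the numbers
$r\geq0$ such that $Z_f(\varphi)$ continues meromorphically to $\sigma>-r$,
and put
\[
m_0(f)=\inf\{m_0(f,\varphi):\varphi\in C_0^\infty(U)\}.
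\]
Here $U$ is sufficiently small. We shall see that the value is then
independent of $U$.

\begin{question}[{\cite[Question~1]{KaN20}, \cite[Problem~2.1]{Kam24}}]
What is the value of $m_0(f)$ for a given smooth $f$?
\end{question}

The best general result is due to Kamimoto. Let $\mu_0(f)$ be the largest
multiplicity of a real branch of $\hat f$ (see Section~3.1), or $0$ if there
is no real branch.

\begin{theorem}[Kamimoto \cite{Kam24}]\label{thm:Kam}
Let $f$ be nonflat. Then $m_0(f)=\infty$ if $\mu_0(f)\leq1$, and
$m_0(f)\geq1/\mu_0(f)$ if $\mu_0(f)\geq2$.
\end{theorem}

By \cite[Lemma~3.1]{KaN20}, the function \eqref{eq:model} can be written as
\[
f=v(x,y)x^ay^b+g+h,\qquad
g=\sum_{j<b}y^jg_j(x),\quad h=\sum_{j<a}x^jh_j(y),
\]
with $v(0,0)\neq0$ and flat $g_j$, $h_j$. There are four cases:
(A) $g=h=0$; (B) $g\neq0$, $h=0$; (C) $g=0$, $h\neq0$;
(D) $g\neq0$, $h\neq0$. One always has $m_0(f)\geq1/b$, and $m_0(f)=\infty$
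in case (A). In case (C) the following gives more than
Theorem~\ref{thm:Kam} when $a<b$.

\begin{theorem}[Kamimoto--Nose {\cite[Theorem~3.3]{KaN20}}]\label{thm:KN}
In case {\rm (C)} one has $m_0(f)\geq1/a$. The poles in $\sigma>-1/a$ belong
to $\{-k/b:k\in\N,\ k<b/a\}$.
\end{theorem}

The bounds $1/b$ and $1/a$ are attained by explicit functions built from
$e^{-1/|x|^p}$, as shown in \cite{KaN19} for (B) and in \cite{Nos22} for (C)
and (D). Those proofs rest on asymptotic computations for this particular
flat function.

\begin{question}[{\cite[Question~2]{KaN20}, \cite[Question~3]{Nos22}}]
Is $m_0(f)=1/b$ for every $f$ in cases (B) and (D), and $m_0(f)=1/a$ for
every $f$ in case (C)?
\end{question}

One can also ask what happens on the boundary of the half-plane.

\begin{question}[{\cite[Question~4]{Nos22}, \cite[Question~1.1]{KMN26}}]
Is a non-polar singularity at $-m_0(f)$ isolated? When does $Z_f(\varphi)$
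continue to the slit plane $\C\setminus(-\infty,-c_0(f)]$?
\end{question}

The authors of \cite{KMN26} note that they know no example in which the
continuation to the slit plane fails.

\section{Main results}

\subsection{The value of $m_0(f)$}

Let $f$ be nonflat. In $\R[[x,y]]$ we have a factorization
\begin{equation}\label{eq:fact}
\hat f=\hat u\,\hat p_1^{\,m_1}\cdots\hat p_l^{\,m_l},
\end{equation}
where $\hat u$ is a unit and the $\hat p_i$ are irreducible and pairwise
non-associate. A {\it parametrization} of $\hat p_i$ is a nonzero pair
$\hat\gamma\in(\tau\R[[\tau]])^2$ with $\hat p_i(\hat\gamma)=0$. It is
{\it primitive} if it does not arise from another one by substituting for
$\tau$ a series of order at least two. If $\hat p_i$ has a parametrization,
we call it a {\it real branch} of {\it multiplicity} $m_i$.

\begin{definition}\label{def:split}
A real branch $\hat p_i$ is {\it realized} by $f$ if there is a smooth curve
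germ $\gamma:(\R,0)\to(\R^2,0)$ such that $\hat\gamma$ is a primitive
parametrization of $\hat p_i$, and $f$ and all its partial derivatives of
order less than $m_i$ vanish along $\gamma$. Otherwise the branch is
{\it split}. We denote by $\nu_0(f)$ the largest multiplicity of a split
branch, and put $\nu_0(f)=0$ if there is none.
\end{definition}

The number $\nu_0(f)$ does not depend on the coordinates, and
$\nu_0(f)\leq\mu_0(f)$. Lemma~\ref{lem:split} gives a direct test for
splitting. It shows in particular that a branch of multiplicity one never
splits, so $\nu_0(f)\neq1$.

The main theorem answers Question~1.

\begin{theorem}\label{thm:main}
Let $f$ be a nonflat smooth function near the origin of $\R^2$ with
$f(0,0)=0$. Then
\[
m_0(f)=\frac1{\nu_0(f)}.
\]
More precisely, put $\nu=\nu_0(f)$. There are a neighborhood $U$ of the
origin and $L,N_0\in\N$ such that the following hold for
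$\varphi\in C_0^\infty(U)$.
\begin{enumerate}
\item[(i)] $Z_f(\varphi)$ continues meromorphically to $\sigma>-1/\nu$,
which means $\C$ if $\nu=0$. Its poles there have order at most two and
belong to $\{-k/L:k\in\N\}$.
\item[(ii)] If $\nu>0$, $\varphi$ satisfies \eqref{eq:pos} and $N\geq N_0$
is an integer, then $Z_f((x^2+y^2)^N\varphi)$ has no meromorphic
continuation to any neighborhood of $s=-1/\nu$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
(1) The factor $(x^2+y^2)^N$ in (ii) cannot be omitted; see Section~7.2.
By linearity, however, at least one of $\varphi$ and
$(1+(x^2+y^2)^N)\varphi$ gives a non-polar singularity at $-1/\nu$, and both
satisfy \eqref{eq:pos}.

(2) If $f$ is flat and its germ is not zero, then $m_0(f)=0$; see
Section~6.4. So $m_0(f)$ is determined for all smooth germs.
\end{remark}

\subsection{The model case}

For $f$ as in \eqref{eq:model} with $b\geq1$, consider the following two
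conditions. Divisibility is meant in the ring of smooth germs.
\begin{enumerate}
\item[(X)] $(x-\phi(y))^a$ divides $f$ for some flat function $\phi$.
\item[(Y)] $(y-\phi(x))^b$ divides $f$ for some flat function $\phi$.
\end{enumerate}
With $\phi=0$, we see that (X) holds in case (B) and (Y) holds in case (C).

\begin{corollary}\label{cor:model}
For $f$ as in \eqref{eq:model},
\[
m_0(f)=
\begin{cases}
1/b&\mbox{if {\rm (Y)} fails},\\
1/a&\mbox{if {\rm (Y)} holds and {\rm (X)} fails},\\
\infty&\mbox{if {\rm (X)} and {\rm (Y)} hold}.
\end{cases}
\]
In case {\rm (C)}, the poles in $\sigma>-1/a$ are simple and belong to
$\{-k/b:k\in\N\mbox{ is odd},\ k<b/a\}$.
\end{corollary}

\begin{table}[ht]
\caption{The values of $m_0(f)$ in the model case.}
\begin{tabular}{l|cccc}\toprule
&(A)&(B)&(C)&(D)\\ \midrule
Bounds in \cite{KaN20}&$\infty$&$\geq1/b$&$\geq1/a$&$\geq1/b$\\ \midrule
(Y) fails&--&$1/b$&--&$1/b$\\
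(Y) holds, (X) fails&--&--&$1/a$&$1/a$\\
(X) and (Y) hold&$\infty$&$\infty$&$\infty$&$\infty$\\ \bottomrule
\end{tabular}
\end{table}

This settles Question~2. The proposed equalities have exceptions, and the
corollary lists all of them. In case (C), for instance, the half-plane of
Theorem~\ref{thm:KN} is the exact one unless $f$ is a unit times
$(x-\phi(y))^ay^b$.

For $2\leq a\leq b$ every entry of Table~1 occurs. Put $e(x)=e^{-1/x^2}$ and
multiply one of $x^a$, $(x-e(y))^a$, $x^a+e(y)$ by one of $y^b$,
$(y-e(x))^b$, $y^b+e(x)$. Since $x^a+e(y)$ has only simple roots in $x$ when
$y\neq0$, condition (X) fails exactly when this factor is chosen. The same
applies to (Y) and $y^b+e(x)$.

\subsection{The boundary line}

In general the half-plane in Theorem~\ref{thm:main} cannot be replaced by
any larger domain.

\begin{theorem}\label{thm:nb}
Let a nonzero series in $\R[[x,y]]$ have a real branch of multiplicity
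$a\geq2$. Then it is the Taylor series of a smooth function $f$ with
$\nu_0(f)=a$ and the following property. For every $\varphi$ with
sufficiently small support and $\varphi(0,0)\neq0$, the function
$Z_f(\varphi)$ has no meromorphic continuation across any point of the line
$\sigma=-1/a$.
\end{theorem}

In Section~7.2 we give an example in which $-m_0(f)$ is an isolated
essential singularity. So both alternatives in the first part of Question~3
occur, and the continuation to the slit plane can fail.

\section{Auxiliary lemmas}

\subsection{Monomial integrals}

\begin{lemma}\label{lem:mono}
Let $a,b,c,d\in\Z_+$ and $\psi\in C_0^\infty(\R^2)$, and let $u$ be smooth
and positive near the support of $\psi$. Then
\[
\int_{\R^2}|x|^{as+d}|y|^{bs+c}u^s\psi\,dxdy
\]
continues meromorphically to $\C$. The order of a pole $s$ is at most the
number of negative odd integers in the pair $(as+d,\,bs+c)$.
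\end{lemma}

\begin{proof}
The distribution $|x|^z$ is meromorphic in $z$, and its poles are simple and
lie at the negative odd integers (\cite[Chapter~I, \S3]{GeS64}). Apply the
tensor product of two such distributions to the entire family of test
functions $u^s\psi$.
\end{proof}

\subsection{Powers of normalized polynomials}

Let $a\geq2$. Denote by $\mathcal Q_a$ the set of polynomials
$Q(\xi)=\prod_{j=1}^a(\xi-z_j)$ whose roots $z_j\in\C$ satisfy
$\sum_jz_j=0$ and $\max_j|z_j|=1$. Put
\[
D_Q(\xi;s)=|Q(\xi)|^s-|\xi|^{as},\qquad
\Sigma_a=\Big\{s\in\C:-\frac1{a-1}<\sigma<\frac1a\Big\}.
\]
The strip $\Sigma_a$ contains the line $\sigma=-1/a$.

\begin{lemma}\label{lem:poly}
The bounds below are uniform in $Q\in\mathcal Q_a$ and locally uniform
in $s$.
\begin{enumerate}
\item[(i)] $\int_\R|D_Q(\xi;s)|\,d\xi$ is bounded for $|\sigma|<1/a$.
\item[(ii)] $\int_\R|\xi D_Q(\xi;s)|\,d\xi$ is bounded for
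$-1/(a-1)<\sigma<0$.
\item[(iii)] The function $\kappa_Q(s)=-(as+1)\int_\R D_Q(\xi;s)\,d\xi$
continues holomorphically to $\Sigma_a$ and is bounded there. Moreover
$\kappa_Q(-1/a)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\xi\in\R$, some root satisfies $|\xi-z_j|\geq1/2$. Otherwise
averaging over $j$ would give $|\xi|<1/2$, and then $|z_j|<1$ for all $j$.
Hence
\[
|Q(\xi)|\geq\tfrac12\min_j|\xi-\re(z_j)|^{a-1}.
\]
For $\sigma\leq0$ this gives
$|Q(\xi)|^\sigma\leq2^{-\sigma}\sum_j|\xi-\re(z_j)|^{(a-1)\sigma}$. Since
also $|Q|\leq3^a$ on $[-2,2]$, we obtain
\begin{equation}\label{eq:near}
\int_{-2}^2|Q(\xi)|^\sigma d\xi\leq C\qquad\mbox{for }\sigma>-1/(a-1).
\end{equation}
Next let $|\xi|\geq2$. We have $|\log(1-w)+w|\leq|w|^2$ for $|w|\leq1/2$.
Take $w=z_j/\xi$, sum over $j$ and use $\sum z_j=0$. This gives
$\big|\log|Q(\xi)/\xi^a|\big|\leq a\xi^{-2}$, and so
\begin{equation}\label{eq:far}
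|D_Q(\xi;s)|\leq C|\xi|^{a\sigma-2}\qquad\mbox{for }|\xi|\geq2.
\end{equation}
Assertions (i) and (ii) follow from \eqref{eq:near} and \eqref{eq:far}. In
(ii), $|\xi|^{1+a\sigma}$ is integrable at $0$ because
$1+a\sigma>-1/(a-1)\geq-1$. Finally, integrating $|\xi|^{as}$ over $[-2,2]$,
we get
\[
\kappa_Q(s)=2^{as+2}-(as+1)
\Big(\int_{|\xi|\leq2}|Q(\xi)|^sd\xi+\int_{|\xi|>2}D_Q(\xi;s)\,d\xi\Big).
\]
Together with \eqref{eq:near} and \eqref{eq:far}, this proves (iii).
\end{proof}

\subsection{A Landau-type lemma}

By Landau's theorem, the Laplace transform of a positive measure is singular
at its abscissa of convergence (\cite[Chapter~II, \S5]{Wid41}). A
singularity at which the function stays bounded from the right is not a
pole. Reasoning of this kind is applied at $s=-c_0(f)$ in \cite{KaN19}. We
need a version with a kernel that depends on both variables.

\begin{lemma}\label{lem:landau}
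Let $\mu$ be a finite positive measure on a space $Y$, and let
$\lambda:Y\to[0,\infty)$ be measurable. Let $K(t,y)$ be a bounded function
on $\{t\in\C:|t|<\delta_0\}\times Y$, holomorphic in $t$ and measurable in
$y$, with $K(0,y)=1$. Put
\[
G(t)=\int_Ye^{-t\lambda(y)}K(t,y)\,d\mu(y)
\qquad(|t|<\delta_0,\ \re(t)>0).
\]
If $G$ continues meromorphically to a neighborhood of $0$, then
$\int_Ye^{\e\lambda}d\mu<\infty$ for some $\e>0$.
\end{lemma}

\begin{proof}
Since $G$ is bounded on the half-disc, its continuation is holomorphic at
$0$. Let $|K|\leq B$. By Cauchy's estimates there is $\delta>0$ such that
\[
\re\,K(t,y)\geq\tfrac12,\qquad
|\partial_t^kK(t,y)|\leq Bk!\,\delta^{-k},\qquad
|G^{(k)}(t)|\leq Ck!\,\delta^{-k}
\]
for all $t\in(0,\delta)$, $y\in Y$ and $k\in\Z_+$. Fix such a $t$ and
$n\in\N$. Put $A=4B+1$ and $R=An/\delta$. By the Leibniz rule,
\[
(-\partial_t)^n(e^{-t\lambda}K)
=e^{-t\lambda}\sum_{k=0}^n\binom nk\lambda^{n-k}(-\partial_t)^kK.
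\]
The $k$-th term of the sum has modulus at most
$B\lambda^{n-k}(n/\delta)^k\leq BA^{-k}\max\{\lambda,R\}^n$, and
$B\sum_{k\geq1}A^{-k}=1/4$. So the real part of the sum is at least
\[
\tfrac12\lambda^n-\tfrac14\max\{\lambda,R\}^n\geq\tfrac14(\lambda^n-R^n).
\]
Integrating over $Y$ and using $n^n\leq e^nn!$, we find
\[
\int_Y\lambda^ne^{-t\lambda}d\mu\leq4|G^{(n)}(t)|+\mu(Y)R^n
\leq Cn!\,(eA/\delta)^n,
\]
with $C$ independent of $n$ and $t$. Let $t\to+0$, by monotone convergence.
Then multiply by $\e^n/n!$ with $0<\e<\delta/(eA)$ and sum over $n$.
\end{proof}

\subsection{Negative powers of flat functions}

\begin{lemma}\label{lem:flat}
Let $\omega$ be a smooth map from a neighborhood of $0\in\R^n$ to $\R^m$.
Suppose that $\omega$ is flat at $0$ and that its germ at $0$ is not zero.
Then, for all $\e>0$, $p\geq0$ and small $r>0$,
\[
\int_{\{|y|<r,\ \omega(y)\neq0\}}|\omega(y)|^{-\e}|y|^p\,dy=\infty.
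\]
\end{lemma}

\begin{proof}
Choose $y_1$ with $|y_1|<r/2$ and $\omega(y_1)\neq0$. The set of points
where $\omega$ is flat is closed, and it contains $0$ but not $y_1$. Let
$y_0$ be a point of this set nearest to $y_1$, and let $B$ be the open ball
with center $y_1$ and radius $|y_1-y_0|$. Then $B\subset\{|y|<r\}$, and
$\omega$ is flat at no point of $B$. Every zero of $\omega$ in $B$ therefore
lies on one of the countably many smooth hypersurfaces
$\{\partial^\alpha\omega_j=0,\ \nabla\partial^\alpha\omega_j\neq0\}$. Thus
$\omega\neq0$ almost everywhere in $B$.

Near $y_0$ we have $|y|\geq|y-y_0|$ and $|\omega(y)|\leq C_k|y-y_0|^k$ for
every $k$. With $\e k\geq p+n$, the integrand is at least
$C^{-1}|y-y_0|^{-n}$ there. Since $B$ contains a truncated open cone with
vertex $y_0$, the integral diverges.
\end{proof}

\subsection{A lacunary flat function}

The last lemma is needed only for Theorem~\ref{thm:nb}. It is modelled on
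the classical gap theorems for power series and Dirichlet series.

\begin{lemma}\label{lem:gap}
There is a smooth function $g:\R\to[0,1)$, zero for $y\leq0$ and positive
for $y>0$, with the following property. Let $\beta\in\R$, and let $w$ be
continuous with compact support and $w(0)\neq0$. Then
\[
G(t)=\int_0^\infty g(y)^ty^\beta w(y)\,dy\qquad(\re(t)>0)
\]
has no meromorphic continuation across any point of the imaginary axis.
\end{lemma}

\begin{proof}
Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and
to $1$ on $[1,\infty)$. Put $\Lambda_n=2^{n^2}$ and
\[
g(y)=\sum_{n\geq2}(e^{-\Lambda_n}-e^{-\Lambda_{n+1}})\,
\theta\big(\Lambda_n(y-2^{-n-1})\big).
\]
The $k$-th derivative of the $n$-th term is $O(\Lambda_n^ke^{-\Lambda_n})$.
So $g$ is smooth, and it is flat at $0$ because it vanishes for $y\leq0$.
For $y>0$ write $\lambda=-\log g$ and $d\mu=y^\beta w\,dy$. Divide
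$(2^{-n-1},2^{-n}]$ into
\[
T_n=(2^{-n-1},2^{-n-1}+\Lambda_n^{-1}),\qquad
I_n=[2^{-n-1}+\Lambda_n^{-1},2^{-n}].
\]
The function $\lambda$ is nonincreasing and equals $\Lambda_n$ on $I_n$. It
follows that $\int\lambda^{-1}d|\mu|<\infty$. As $n\to\infty$, we have
$|\mu|(T_n)=O(2^{|\beta|n}/\Lambda_n)$ and
\begin{equation}\label{eq:mass}
2^{(\beta+1)n}\mu(I_n)\longrightarrow w(0)\int_{1/2}^1y^\beta dy\neq0.
\end{equation}

Suppose that $G$ continues meromorphically across a point of the axis. Then
it is holomorphic near $iJ$ for some compact interval $J$ of positive
length. Take a smooth $\eta$ supported in $J$ with $\int\eta=1$, and put
$\tilde\eta(v)=\int\eta(\tau)e^{-i\tau v}d\tau$. Then
$|\tilde\eta(v)|\leq C(1+|v|)^{-2}$. For $\e>0$, Fubini's theorem gives
\[
\int e^{-\e\lambda}\tilde\eta(\lambda-\Lambda_n)\,d\mu
=\int G(\e+i\tau)\eta(\tau)e^{i\tau\Lambda_n}d\tau.
\]
Let $\e\to+0$. On the left, dominated convergence applies because
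$\lambda^{-1}\in L^1(|\mu|)$. On the right, we then integrate by parts once.
The result is
\[
\int\tilde\eta(\lambda-\Lambda_n)\,d\mu=O(1/\Lambda_n).
\]
The interval $I_n$ contributes $\mu(I_n)$ to this integral, and
$T_n\cup T_{n-1}$ contributes $O(2^{|\beta|n}/\Lambda_{n-1})$. Elsewhere
$\lambda\leq\Lambda_{n-1}$ or $\lambda\geq\Lambda_{n+1}$. There
$|\lambda-\Lambda_n|\geq\frac12\max\{\lambda,\Lambda_n\}$, so
$|\tilde\eta(\lambda-\Lambda_n)|\leq C/(\lambda\Lambda_n)$, and the
contribution is $O(1/\Lambda_n)$. Hence
$\mu(I_n)=O(2^{|\beta|n-(n-1)^2})$, which contradicts \eqref{eq:mass}.
\end{proof}

\begin{remark}
Theorem~2.2 of the preprint \cite{KMN26} asserts that the Mellin transform
of a continuous function on $[0,\infty)$ with support in $[0,1)$ continues
to $\C\setminus(-\infty,0]$. This is incompatible with Lemma~\ref{lem:gap}.
For $0\neq\chi\in C_0^\infty((0,1))$, the function
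$x\mapsto\int_0^\infty\chi(x/g(y))w(y)\,dy$ is of this kind, and its Mellin
transform is $G$ (with $\beta=0$) times a nonzero entire function. In the
proof given there, the approximating polynomial depends on the order $k$ of
the derivative, so the passage to the limit in $k$ is not justified. We use
no result of \cite{KMN26}.
\end{remark}

\section{Properties of $f$}

In this section $f$ is nonflat. The reduction by blowing up in
Lemma~\ref{lem:normal} is essentially Kamimoto's almost resolution of
singularities \cite[Theorem~3.2]{Kam24}. We derive it from the resolution of
formal curves, in the form needed to recognize the split branches.

\subsection{A normal form}

We shall use polynomials in $x$ of the form
\begin{equation}\label{eq:P}
P(x,y)=x^a+\sum_{j=2}^a\omega_j(y)x^{a-j},
\end{equation}
where $\omega=(\omega_2,\ldots,\omega_a)$ is real, smooth and flat at $0$.
There is no term in $x^{a-1}$. For $a=1$ we have $P=x$ and set $\omega=0$.

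\begin{lemma}\label{lem:prep}
Let $F$ be a smooth germ such that $\hat F$ is a unit times
$(x-\hat\phi(y))^a$, where $a\geq1$ and $\hat\phi\in y\R[[y]]$. Then there
is a smooth $\phi$ with Taylor series $\hat\phi$ such that
$F(x+\phi(y),y)=\pm u(x,y)P(x,y)$, with $u>0$ smooth and $P$ as in
\eqref{eq:P}.
\end{lemma}

\begin{proof}
The function $F(x,0)$ has a zero of order $a$. By the Malgrange preparation
theorem (\cite[Chapter~V]{Mal66}), $F$ is a smooth unit times
$W=x^a+w_1(y)x^{a-1}+\cdots+w_a(y)$, where the $w_j$ are real and smooth and
vanish at $0$. Uniqueness in the formal Weierstrass theorem gives
$\hat W=(x-\hat\phi(y))^a$. Take $\phi=-w_1/a$. Then $W(x+\phi(y),y)$ has no
term in $x^{a-1}$, and its Taylor series is $x^a$.
\end{proof}

Let $\pi:M\to\R^2$, $E=\pi^{-1}(0)$ and the points $q_i\in E$, one for each
real branch $\hat p_i$, be given by Theorem~\ref{thm:res}. They depend only
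on $\hat f$. Let $J$ be the Jacobian of $\pi$.

\begin{lemma}\label{lem:normal}
Each $q\in E$ is the center of smooth coordinates $(x,y)$ in which the
following holds, with smooth $u,v>0$ and exponents in $\Z_+$ that depend
on $q$.
\begin{enumerate}
\item[(I)] If $q$ is none of the $q_i$, then $f\circ\pi=\pm ux^ay^b$ and
$|J|=v|x|^d|y|^c$.
\item[(II)] If $q=q_i$, then $f\circ\pi=\pm uy^bP$ and $|J|=v|y|^c$, where
$P$ is as in \eqref{eq:P} with $a=m_i$. Moreover $E=\{y=0\}$, and the strict
transform of $\hat p_i$ is the formal curve $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the analytic coordinates of Theorem~\ref{thm:res}. Let $z$ be the
local equation $y$ or $xy$ of $E$. Let $\mathfrak m$ be the monomial
$x^ay^b$ in case (a) of that theorem and $y^b$ in case (b). Choose $k$ such
that $\mathfrak m$ divides $z^k$, and let $T$ be the Taylor polynomial of
$f$ of degree $k$.

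The components of $\pi$ are divisible by $z$. By Taylor's formula,
$(f-T)\circ\pi$ is therefore a smooth multiple of $z^k$, and hence of
$\mathfrak m$. It follows that $\mathfrak m$ divides the Taylor series of
$T\circ\pi$. Since $T\circ\pi$ is analytic, $\mathfrak m$ divides
$T\circ\pi$ itself. Thus $f\circ\pi=\mathfrak mF$ with $F$ smooth.

In case (a) we have $F(q)\neq0$, which gives (I). In case (b) we apply
Lemma~\ref{lem:prep} to $F$. The change of coordinates in that lemma
preserves $y$ and has Jacobian $1$, so we obtain (II).
\end{proof}

\subsection{Split branches}

\begin{lemma}\label{lem:split}
The branch $\hat p_i$ is split if and only if the germ of $\omega$ in
{\rm (II)} is not zero.
\end{lemma}

\begin{proof}
Recall that $\pi$ is a diffeomorphism off $E$. If $\omega=0$ near $0$, then
$f$ vanishes to order $a=m_i$ at $\gamma(\tau)=\pi(0,\tau)$ for small
$\tau\neq0$, and to at least that order at $\tau=0$ by continuity. So
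$\gamma$ realizes the branch.

Conversely, let $\gamma$ realize the branch. By Appendix~A.2 it lifts to a
smooth curve in $M$. By Theorem~\ref{thm:res} the lift passes through $q_i$
and has Taylor series $(0,\hat\theta(\tau))$, with $\hat\theta$ of order
one. So it is a graph $x=\phi(y)$ over a neighborhood of $y=0$. For small
$y\neq0$, the number $\phi(y)$ is a root of $P(\cdot,y)$ of multiplicity
$a$, that is, $P(x,y)=(x-\phi(y))^a$. The coefficient of $x^{a-1}$ is zero,
so $\phi(y)=0$ and $\omega(y)=0$.
\end{proof}

\subsection{The size of the roots}

For $P$ as in \eqref{eq:P} with $a\geq2$, let $\rho(y)$ be the largest
modulus of a complex root of $P(\cdot,y)$. The function $\rho$ is continuous
and vanishes exactly where $\omega$ does. The elementary bound
$\rho\leq2\max_j|\omega_j|^{1/j}$ gives
\begin{equation}\label{eq:rho}
\rho(y)\leq C|\omega(y)|^{1/a},\qquad
\rho(y)=O(|y|^k)\quad\mbox{for every }k\in\N.
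\end{equation}
Where $\rho(y)>0$, we put
\[
Q_y(\xi)=\rho(y)^{-a}P(\rho(y)\xi,y).
\]
The roots of $P(\cdot,y)$ have sum zero, so $Q_y\in\mathcal Q_a$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A decomposition of $Z_f(\varphi)$}

For each $q\in E$ choose an open coordinate square $W_q$ centered at $q$
such that (I) or (II) holds near its closure. In case (II) with $a\geq2$,
take it so small that $|y|^bu(0,y)\rho(y)^a\leq1$. Choose
$\theta_q\in C_0^\infty(W_q)$ with $\theta_q\geq0$ and $\theta_q(q)>0$.

Since $E$ is compact, there is a finite set $E_0\subset E$, containing all
the $q_i$, such that $\theta=\sum_{q\in E_0}\theta_q$ is positive on $E$.
Since $\pi$ is proper, $\theta>0$ on $\pi^{-1}(U)$ for some neighborhood $U$
of the origin. For $\varphi\in C_0^\infty(U)$ put
\[
\psi_q=v\,\theta_q\theta^{-1}\,(\varphi\circ\pi)\in C_0^\infty(W_q).
\]
Then, for $\sigma>0$,
\begin{equation}\label{eq:dec}
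Z_f(\varphi)(s)=\sum_{q\in E_0}I_q(s).
\end{equation}
In case (I), $I_q$ is the integral of Lemma~\ref{lem:mono} with
$\psi=\psi_q$. In case (II), it is
\begin{equation}\label{eq:I}
I(s)=\int|P(x,y)|^s|y|^{bs+c}u(x,y)^s\psi(x,y)\,dxdy
\end{equation}
with $\psi=\psi_q$. If the branch is realized, we take $W_q$ so small that
$P=x^a$ on it, which is possible by Lemma~\ref{lem:split}. Thus $I_q$ is
meromorphic on $\C$ unless $q$ belongs to a split branch.

\subsection{The singular part of the associated integrals}

The next formula replaces the van der Corput-type estimates of \cite{KaN20}
and \cite{Kam24}. Its remainder is holomorphic beyond the line
$\sigma=-1/a$.

\begin{proposition}\label{prop:key}
Let $a\geq2$ and $b,c\in\Z_+$. Let $P$ as in \eqref{eq:P} and $u>0$ be smooth
near $[-r,r]^2$, and let $\psi\in C_0^\infty((-r,r)^2)$. Let $I$ be the
integral \eqref{eq:I}, and let $I^0$ be the same integral with $x^a$ in place
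of $P$. Put $Y=\{y:|y|<r,\ \rho(y)>0\}$ and
\[
S(s)=\int_Y|y|^{bs+c}\rho(y)^{as+1}\kappa_{Q_y}(s)\,u(0,y)^s\psi(0,y)\,dy.
\]
Then $S$ is holomorphic for $|\sigma|<1/a$, and there is a holomorphic
function $H$ on $\Sigma_a$ such that
\begin{equation}\label{eq:key}
I(s)=I^0(s)+H(s)-\frac{S(s)}{as+1}\qquad\mbox{for }0<\sigma<1/a.
\end{equation}
In particular, $I-I^0$ continues holomorphically to $\sigma>-1/a$.
\end{proposition}

\begin{proof}
By \eqref{eq:rho}, the integral $\int_Y|y|^{-A}\rho^\e dy$ is finite for all
$A\in\R$ and $\e>0$. Together with Lemma~\ref{lem:poly}~(iii), this proves
the assertion on $S$.

Let $\Psi(x,y;s)=u(x,y)^s\psi(x,y)$, extended by zero outside the square.
For $y\notin Y$ we have $P=x^a$. For $y\in Y$ we substitute $x=\rho(y)\xi$.
For $0<\sigma<1/a$ this gives
\[
I(s)-I^0(s)=\int_Y|y|^{bs+c}\rho^{as+1}
\int_\R D_{Q_y}(\xi;s)\Psi(\rho\xi,y;s)\,d\xi\,dy.
\]
By the definition of $\kappa_Q$, the identity \eqref{eq:key} therefore holds
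with
\[
H(s)=\int_Y|y|^{bs+c}\rho^{as+1}
\int_\R D_{Q_y}(\xi;s)\big(\Psi(\rho\xi,y;s)-\Psi(0,y;s)\big)\,d\xi\,dy.
\]
Locally uniformly in $s$, we have
\[
|\Psi(\rho\xi,y;s)-\Psi(0,y;s)|\leq C\min\{1,\rho|\xi|\}.
\]
If $|\sigma|<1/a$, we use the bound $C$ and Lemma~\ref{lem:poly}~(i). The
$L^1$ norm of the integrand of $H$ is then at most
$C\int_Y|y|^{b\sigma+c}\rho^{a\sigma+1}dy$, where $a\sigma+1>0$. If
$-1/(a-1)<\sigma<0$, we use the bound $C\rho|\xi|$ and
Lemma~\ref{lem:poly}~(ii). The norm is then at most
$C\int_Y|y|^{b\sigma+c}\rho^{a\sigma+2}dy$, where
$a\sigma+2>2-a/(a-1)\geq0$. In both strips the norm is locally bounded, and
their union is $\Sigma_a$. So $H$ is holomorphic on $\Sigma_a$.
\end{proof}

It is convenient to write $S$ as a Laplace integral. On $Y$ put
\begin{equation}\label{eq:lam}
\begin{split}
e^{-\lambda(y)}&=|y|^{b/a}u(0,y)^{1/a}\rho(y),\\
d\mu(y)&=|y|^{c-b/a}u(0,y)^{-1/a}\psi(0,y)\,dy.
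\end{split}
\end{equation}
Then
\begin{equation}\label{eq:S}
S(s)=\int_Ye^{-t\lambda(y)}\kappa_{Q_y}(s)\,d\mu(y),\qquad t=as+1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

(i) A split branch has multiplicity $a$ with $2\leq a\leq\nu$. By
\eqref{eq:dec} and Proposition~\ref{prop:key}, $Z_f(\varphi)$ is a finite
sum of integrals as in Lemma~\ref{lem:mono}, plus a function holomorphic on
$\sigma>-1/\nu$. This proves (i), with $L$ a common multiple of the nonzero
exponents $a$, $b$ at the points of $E_0$.

(ii) Let $E_1\subset E_0$ be the nonempty set of points that belong to split
branches of multiplicity $\nu$. Choose $N_0$ such that $2N_0\geq b$ at each
$q\in E_1$. Let $N\geq N_0$, and apply \eqref{eq:dec} to
$\varphi_N=(x^2+y^2)^N\varphi$. The terms with $q\notin E_1$ are meromorphic
on $\sigma>-1/(\nu-1)$. Hence, by \eqref{eq:key},
\begin{equation}\label{eq:sum}
Z_f(\varphi_N)(s)+\frac1{\nu s+1}\sum_{q\in E_1}S_q(s)
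\end{equation}
is meromorphic on $\Sigma_\nu$, where $S_q$ is the function $S$ at $q$.

For $q\in E_1$ the curve $y\mapsto\pi(0,y)$ vanishes at $0$ and is not flat.
So $C^{-1}|y|^k\leq|\pi(0,y)|\leq C|y|$ near $0$, for some $k\in\N$. By
\eqref{eq:pos}, we have $\psi_q\geq0$ and
\begin{equation}\label{eq:psi}
C^{-1}|y|^{2Nk}\leq\psi_q(0,y)\leq C|y|^{2N}\qquad\mbox{near }y=0.
\end{equation}
Since $2N\geq b$, the measure in \eqref{eq:lam} is positive and finite. Also
$\lambda\geq0$, by the choice of $W_q$.

Now let $(Y,\mu)$ be the disjoint union of these measure spaces over
$q\in E_1$, and put $K(t,y)=\frac12\kappa_{Q_y}((t-1)/\nu)$. By
Lemma~\ref{lem:poly}~(iii), $K$ satisfies the assumptions of
Lemma~\ref{lem:landau}; it is measurable in $y$ by the integral formula for
$\kappa_Q$. By \eqref{eq:S}, we have $\sum_{q\in E_1}S_q(s)=2G(\nu s+1)$.

Suppose that $Z_f(\varphi_N)$ is meromorphic near $-1/\nu$. By
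\eqref{eq:sum}, $G$ is then meromorphic near $0$. Lemma~\ref{lem:landau}
gives $\e>0$ with $\int_Ye^{\e\lambda}d\mu<\infty$. Fix $q\in E_1$. By
\eqref{eq:rho} and \eqref{eq:lam}, we have
$e^{\e\lambda}\geq C^{-1}|\omega|^{-\e/\nu}$. With \eqref{eq:psi}, this gives
\[
\int_{\{|y|<r,\ \omega(y)\neq0\}}|\omega(y)|^{-\e/\nu}|y|^{c+2Nk}dy<\infty
\]
for small $r$. But $\omega$ is flat, and its germ is not zero by
Lemma~\ref{lem:split}. This contradicts Lemma~\ref{lem:flat}, and (ii) is
proved.

Assertions (i) and (ii) remain true when $U$ is made smaller. Together they
give $m_0(f)=1/\nu$. \qed

\subsection{The model case and the flat case}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
The real branches of $\hat f=\hat ux^ay^b$ are $y$, with multiplicity $b$,
and $x$, with multiplicity $a$, if $a>0$. A smooth curve whose Taylor series
is a primitive parametrization of the branch $x$ is a graph $x=\phi(y)$ with
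$\phi$ flat. By Taylor's formula in $x-\phi(y)$, the function $f$ vanishes
to order at least $a$ along this graph if and only if $(x-\phi(y))^a$
divides $f$. So the branch $x$ is realized if and only if (X) holds; for
$a=0$, (X) is trivially true. In the same way, the branch $y$ is realized if
and only if (Y) holds. Since $a\leq b$, Theorem~\ref{thm:main} gives the
value of $m_0(f)$.

In case (C) we have $f=y^bF$, where $F$ is smooth and $\hat F=\hat ux^a$. By
Lemma~\ref{lem:prep}, $Z_f(\varphi)$ itself has the form \eqref{eq:I} with
$c=0$. Its poles in $\sigma>-1/a$ are those of $I^0$, by
Proposition~\ref{prop:key} if $a\geq2$ and trivially if $a=1$. They are
described by Lemma~\ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:main}~(2)]
Let $|f|\leq1$ on $U$ and let $\varphi$ satisfy \eqref{eq:pos}. Apply
Lemma~\ref{lem:landau} with $Y=\{f\neq0\}$, $d\mu=\varphi\,dxdy$,
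$\lambda=-\log|f|$ and $K=1$. If $Z_f(\varphi)$ were meromorphic near $0$,
then $\int_Y|f|^{-\e}d\mu$ would be finite for some $\e>0$. This contradicts
Lemma~\ref{lem:flat}.
\end{proof}

\section{Singularities on the boundary line}

\subsection{Proof of Theorem~\ref{thm:nb}}

Factor the given series as in \eqref{eq:fact}. By Borel's theorem there are
smooth functions $u_0$ and $p_i$ with Taylor series $\hat u$ and $\hat p_i$.
Put $f_0=u_0\prod p_i^{m_i}$. A real branch $\hat p_i$ has multiplicity one
for $p_i$, so $p_i$ realizes it along some curve. Then $f_0$ realizes it
along the same curve. Thus $f_0$ has no split branch.

Let $q$ be the point of $E$ that belongs to the given branch. By
Lemmas~\ref{lem:normal} and~\ref{lem:split}, we have
$f_0\circ\pi=\pm ux^ay^b$ and $E=\{y=0\}$ on a square $W$ about $q$ that
contains no other $q_i$. Let $\chi\in C_0^\infty(W)$ equal $1$ near $q$, and
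let $g$ be as in Lemma~\ref{lem:gap}. The function
\[
\pm\chi(x,y)\,u(x,y)\,u(0,y)^{-1}g(y)^a,
\]
with the same sign, is smooth on $M$ and flat at every point of $E$. By
Appendix~A.2 it equals $f_1\circ\pi$, where $f_1$ is smooth and flat at the
origin.

Put $f=f_0+f_1$. Near the other points $q_i$ nothing has changed. Near $q$,
the form (II) holds with
\[
P=x^a+y^{-b}u(0,y)^{-1}g(y)^a.
\]
So exactly one branch is split, and $\nu_0(f)=a$. Use these coordinates at
$q$ in \eqref{eq:dec}. Then $Y=(0,r)$, $e^{-\lambda}=g$, and $Q_y$ is the
fixed polynomial $Q=\xi^a+1$. By \eqref{eq:key} and \eqref{eq:S}, the
function
\[
Z_f(\varphi)(s)+\frac{\kappa_Q(s)}{as+1}
\int_0^\infty g(y)^{as+1}y^{c-b/a}w(y)\,dy
\]
is meromorphic on $\Sigma_a$, where $w(y)=u(0,y)^{-1/a}\psi_q(0,y)$. If
$\varphi(0,0)\neq0$, then $w(0)\neq0$. Since $\kappa_Q$ is holomorphic on
$\Sigma_a$ and not identically zero, Lemma~\ref{lem:gap} completes the
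proof. \qed

\medskip
The last step applies without blowing up to $f=x^ay^b+g(y)^a$, for any
$a\geq2$ and $b\geq0$. For example, the line $\sigma=-1/2$ is a natural
boundary for $f=x^2+g(y)^2$.

\subsection{Isolated singularities}

Let $V(\lambda)$ be either $\lambda$ or $\cosh\sqrt\lambda$. For small
$y\neq0$ define $\lambda(y)>0$ by $V(\lambda(y))=1/|y|$. In both cases
$\lambda(y)\geq(\log|y|)^2$, and each derivative of $\lambda$ grows at most
like a power of $1/|y|$. So $e^{-\lambda(y)}$ extends to a smooth function
that is flat at $0$. Consider
\[
f(x,y)=x^2y^4+e^{-2\lambda(y)}.
\]
This function belongs to case (C). Condition (X) fails because $f>0$ for
$y\neq0$, so $m_0(f)=1/2$.

Let $\varphi\geq0$ have small support and equal $1$ near the origin. Apply
Proposition~\ref{prop:key} with $a=2$, $b=4$, $c=0$ and $u=1$. Then
$Q_y=Q=\xi^2+1$, the function $\lambda$ agrees with that in \eqref{eq:lam},
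and $d\mu=y^{-2}\varphi(0,y)\,dy$. The substitution $1/|y|=V(\lambda)$ gives
\[
S(s)=\kappa_Q(s)\Big(2\int_0^\infty e^{-t\lambda}V'(\lambda)\,d\lambda
+\mbox{an entire function}\Big),\qquad t=2s+1.
\]

If $V(\lambda)=\lambda$, the integral equals $1/t$. So for
$f=x^2y^4+e^{-2/|y|}$ we have $m_0(f,\varphi)\geq1>m_0(f)$, although
$\varphi$ satisfies \eqref{eq:pos}. This justifies
Remark~\ref{rem:main}~(1).

If $V(\lambda)=\cosh\sqrt\lambda=\sum_{n\geq0}\lambda^n/(2n)!$, the integral
equals $\sum_{n\geq1}\frac{n!}{(2n)!}t^{-n}$. This series converges for all
$t\neq0$. Since $\kappa_Q(-1/2)=2$, the function $Z_f(\varphi)$ has an
isolated essential singularity at $s=-1/2$.

\appendix

\section{Formal plane curves and blowing up}

\subsection{Resolution of formal curves}

We use the classical embedded resolution of plane curves in the following
form; see \cite[Chapters~2 and~3]{Wal04} and \cite[Chapter~1]{Kol07}.

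\begin{theorem}\label{thm:res}
Let $\hat f$ be a nonzero series without constant term, factored as in
\eqref{eq:fact}. There is a composition $\pi:M\to\R^2$ of finitely many
blowings up of real points, the first at the origin and the others above it,
and there are distinct points $q_i\in E=\pi^{-1}(0)$, one for each real
branch $\hat p_i$, with the following property. Each $q\in E$ is the center
of analytic coordinates $(x,y)$ such that:
\begin{enumerate}
\item[(a)] If $q$ is none of the $q_i$, then $E$ is $\{y=0\}$ or $\{xy=0\}$,
and $\hat f\circ\pi$ is a unit times $x^ay^b$, with $a=0$ in the first case.
\item[(b)] If $q=q_i$, then $E=\{y=0\}$, and $\hat f\circ\pi$ is a unit
times $y^b(x-\hat\phi(y))^{m_i}$. Here $\hat\phi\in y\R[[y]]$, and
$x=\hat\phi(y)$ is the strict transform of $\hat p_i$. The primitive
parametrizations of $\hat p_i$ are the series
$\pi(\hat\phi(\hat\theta(\tau)),\hat\theta(\tau))$ with
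$\hat\theta\in\R[[\tau]]$ of order one.
\end{enumerate}
In both cases the Jacobian of $\pi$ is a unit times a monomial in the
coordinates that define $E$.
\end{theorem}

The real statement follows from the complex one. After blowing up the
origin, one blows up the points at which the total transform does not have
simple normal crossings, until none is left. This procedure commutes with
complex conjugation. Blowing up a non-real point changes nothing near the
real points, so those steps can be omitted. A factor $\hat p_i$ that is
irreducible over $\C$ has a strict transform through a real point, and it is
a real branch. Any other factor gives two conjugate branches. Their strict
transforms are disjoint, and so they pass through no real point.

\subsection{Lifting curves and descending flat functions}

A smooth curve germ $\gamma$ with nonconstant Taylor series lifts through a
blowing up to a germ of the same kind. Indeed, suppose that $\gamma(0)$ is
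the center, write $\gamma=(\gamma_1,\gamma_2)$ in coordinates centered
there, and let $\gamma_1$ have the smaller order. Then the lift is
$(\gamma_1,\gamma_2/\gamma_1)$, which is smooth. Its Taylor series is the
unique formal lift of $\hat\gamma$. By induction the same holds for $\pi$.

A smooth function on $M$ that is flat at every point of $E$ has the form
$f_1\circ\pi$, where $f_1$ is smooth and flat at the origin. By induction it
is enough to treat one blowing up. In the chart $(x,y)\mapsto(x,xy)$, the
coordinate vector fields of the base become $\partial_x-(y/x)\partial_y$ and
$x^{-1}\partial_y$. They preserve the class of smooth functions that are
flat along $x=0$. The same holds in the other chart. Since the exceptional
curve is compact, $f_1$ and all its derivatives tend to zero at the center.

\end{document}
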